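\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\dd}{\mathsf d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\sign}{sign}
\title{Interacting quantum fields in the static de Sitter universe:\\ horizon singularities, slow relaxation and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the thermal states of a self-interacting scalar field in the static patch of two-dimensional de Sitter space, for every stable polynomial interaction and every temperature $1/\beta$, without perturbation theory. We find the exact limit of the Wightman function at the horizon. The anomalous singularity known at tree level is not renormalized, and $\beta=2\pi$ is the only de Sitter invariant case. Two other tree-level properties can be lost. For a double well with widely separated minima $\pm a$, the Wightman function at low temperature stays close to $a^2$ up to times $\beta^{ca^2}$, whereas the free one decays on the time scale $\beta$. Moreover, the zero temperature limit is not pure. It is a mixture of two static vacua which break the symmetry $\phi\to-\phi$.
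\end{abstract}

\tableofcontents

\section{Introduction}

An inertial observer in de Sitter space can experiment only within the static patch, where the metric does not depend on time. It therefore makes sense to look there for equilibrium states of any temperature. One of them is the restriction of the Bunch--Davies state, with inverse temperature $\beta=2\pi$ in units of the de Sitter radius \cite{GH}. The others are the natural starting point for questions about thermalization near horizons.

For the free field in two dimensions these states were worked out by Akhmedov, Bazarov, Diakonov and Moschella \cite{ABDM}. Three of their findings concern us.
\begin{enumerate}
\item Only the propagator with $\beta=2\pi$ is de Sitter invariant. At the horizon the others have an anomalous singularity, $2\pi/\beta$ times the Bunch--Davies one.
\item At low temperature the propagator decays like $e^{-2\pi t/\beta}$.
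\item The limit $\beta\to\infty$ is a pure state, the static vacuum.
\end{enumerate}
The first two findings were later extended to other backgrounds and dimensions, still for free fields \cite{AABDM,Baz,DZ}. The effect of interactions was left open in \cite{ABDM}.

With interactions, the case $\beta=2\pi$ is under mathematical control. Figari, H{\o}egh-Krohn and Nappi constructed the $P(\phi)_2$ model at this temperature \cite{FHN}, and Barata, J\"akel and Mund developed the full covariant theory \cite{BJM}. At other temperatures the results known to us are perturbative or rest on partial resummations. Diakonov and Bazarov computed the thermal mass in the Rindler wedge \cite{DB}. Fursaev and Miele \cite{FM} computed the one-loop effective potential in the four-dimensional static patch. They concluded that a discrete symmetry is broken in the static ground state and may be restored at $\beta=2\pi$. A one-loop potential, however, does not include tunnelling between the wells, which is what decides this question in a patch of finite volume.

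In this paper we treat the interacting two-dimensional theory exactly, at all temperatures. We prove that the first finding of \cite{ABDM} holds for every interaction, and we determine the whole horizon limit up to one additive constant. We then prove that the second and third findings fail for double wells with widely separated minima. The precise statements are (I)--(III) in Section~\ref{sec:statements}.

The reason for the failure is that the field is effectively massless near the horizons. These regions act as an Ohmic bath for the field at the centre, and produce an inverse square interaction in imaginary time. Such a bath is known to suppress tunnelling \cite{Chak,BM}. This has been proved for the spin--boson model \cite{Spohn,BHKP}, by reduction to inverse square Ising or percolation models \cite{FS,NS}. In our problem there is no spin, and the bath is itself self-interacting, so it cannot be integrated out. The flat space proof of symmetry breaking \cite{GJS} uses an infinite spatial volume. The infrared bound of \cite{FSS} also fails, because $\int d\omega/|\omega|$ diverges. We use instead an exponential form of Gaussian domination, adapted to the static patch, together with an induction over time scales. The induction is modelled on those for long-range percolation in \cite{NS,DGT}, with Gaussian domination taking the place of independent long edges. The other tools are the chessboard estimate \cite{FILS} and a variational bound of the kind used by Barashkov and Gubinelli \cite{BG}.

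\section{Geometry}

We set the de Sitter radius to one and use the coordinates of \cite{ABDM}:
\begin{equation}
ds^2=g(x)\,(dt^2-dx^2),\qquad g(x)=\frac1{\cosh^2x},\qquad t,x\in\mathbb R .
\end{equation}
The horizons lie at $x\to\pm\infty$ and are exchanged by $x\to-x$. The de Sitter algebra is generated by $\partial_t$ and by the rotation
\begin{equation}\label{killing}
\xi=\cosh t\,\cosh x\;\partial_x+\sinh t\,\sinh x\;\partial_t .
\end{equation}
A de Sitter invariant two-point function is thus annihilated by $\xi_1+\xi_2$.

At inverse temperature $\beta$ we put $t=-i\tau$ and work on the cylinder $(\mathbb R/\beta\mathbb Z)\times\mathbb R$, with points $z=(\tau,x)$. With the metric $g\,(d\tau^2+dx^2)$ this is the round sphere without its poles if $\beta=2\pi$. Otherwise it has two conical tips. The symbols $\nabla$, $\Delta$ and $|z-z'|$ refer to the flat metric. An integral with no indicated measure is taken over the cylinder with $d\tau\,dx$.

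\section{Quantization}

The Euclidean action is $\int\big(\frac12|\nabla\phi|^2+g\,\wick{P(\phi)}\big)$. We write
\begin{equation}
P(\phi)=a^2\,U(\phi/a),\qquad a\ge1,
\end{equation}
where $U\ge0$ is a polynomial of degree $2n\ge4$. Up to an additive constant, this covers all polynomials of degree at least four which are bounded below. The letter $K$ denotes constants which may change from line to line. They may depend on $U$, but not on $a$, nor on $\beta$ as long as $\beta\ge1$. In Section~\ref{sec:horizon} they may depend on $a$ and $\beta$.

\subsection{The Euclidean measure}

Let $\nu$ be the centred Gaussian measure with covariance
\begin{equation}\label{cov}
C(z,z')=(-\Delta+g)^{-1}(z,z')=\frac1\beta\sum_{\omega\in\frac{2\pi}\beta\mathbb Z}e^{i\omega(\tau-\tau')}R_\omega(x,x'),\qquad R_\omega=(-\partial_x^2+g+\omega^2)^{-1},
\end{equation}
and let $E$ denote its expectation. This is the thermal propagator of \cite{ABDM} for unit mass. The Cameron--Martin space $\cK$ consists of the functions $h$ with $\|h\|_\cK^2=\int(|\nabla h|^2+gh^2)<\infty$. It contains the constants. We write $\phi(\tau,f)=\int\phi(\tau,x)f(x)\,dx$.

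To compare different temperatures within one theory, Wick ordering must not depend on $\beta$. We therefore subtract the logarithm of the geodesic distance. Let $\phi_\kappa$ be the convolution of $\phi$ in $x$ with a smooth approximate identity $\rho_\kappa$, and set
\begin{equation}\label{wick}
\wick{Q(\phi)}=\lim_{\kappa\to\infty}\big(e^{-\frac12c_\kappa(x)\partial^2}Q\big)(\phi_\kappa),\qquad
c_\kappa(x)=-\frac1{2\pi}\iint\rho_\kappa(y)\rho_\kappa(y')\log\frac{|y-y'|}{\cosh x}\,dy\,dy' .
\end{equation}
The limit exists by Appendix~\ref{app:cov}.

We shall need potentials that depend on $x$. Call $Q(x,s)=\sum_{j\le2n}q_j(x)s^j$ \emph{admissible} if $|q_j|+|q_j'|\le K(1+|x|)^{2n}$. Define
\begin{equation}
\Phi_Q=\int g\;\wick{\,a^2Q(x,\phi/a)-\tfrac12\phi^2\,},\qquad \cZ(Q)=E\,e^{-\Phi_Q},\qquad
\cE(v)=\int\big(g\,U(v)+\tfrac12|\nabla v|^2\big).
\end{equation}
In Appendix~\ref{app:var} we show that, for almost every $\phi$ and all $h=av\in\cK$,
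\begin{equation}\label{var}
\Phi_Q(\phi+h)+\tfrac12\|h\|_\cK^2\ \ge\ a^2\!\int\big(g\,Q(x,v)+\tfrac12|\nabla v|^2\big)-\tfrac14a^2\cE(v)-a\,\Xi(\phi),\qquad E\,\Xi\le K\beta .
\end{equation}
Here $K$ depends on $Q$ only through the bound on its coefficients. We also use the following property of Gaussian measures, recalled in the same appendix. For integrable $\Psi$ and $\Xi$,
\begin{equation}\label{tal}
\Psi(\phi+h)+\tfrac12\|h\|_\cK^2\ge-\Xi(\phi)\ \text{ for all }h\in\cK\quad\Longrightarrow\quad\log E\,e^{-\Psi}\le E\,\Xi .
\end{equation}
Together they give
\begin{equation}\label{upper}
Q(x,s)\ge\tfrac12U(s)-q(x)\quad\Longrightarrow\quad\log\cZ(Q)\le\beta\Big(a^2\!\int g\,q\,dx+Ka\Big).
\end{equation}
For $p\ge1$ we have $p\,\Phi_U=\Phi_Q$ with $Q=pU-\frac12(p-1)s^2\ge\frac12U-K_p$. Hence $e^{-\Phi_U}$ lies in every $L^p(\nu)$, $p<\infty$, and
\begin{equation}
d\mu_\beta=\cZ(U)^{-1}e^{-\Phi_U}\,d\nu
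\end{equation}
is a probability measure for every $\beta>0$. We denote its expectation by $\langle\cdot\rangle$, and write $\|F\|_2=\langle|F|^2\rangle^{1/2}$ for random variables.

\subsection{Thermal two-point functions}\label{sec:statements}

The measure $\nu$ is invariant under translations of $\tau$ and is reflection positive for every reflection of the time circle. The same holds for $\mu_\beta$, because $\Phi_U$ is an integral over $\tau$ of a function of the field at time $\tau$. The theorem of Klein and Landau \cite{KL} associates with such a measure a Hilbert space, a self-adjoint operator $L$, and a KMS state at inverse temperature $\beta$ for the dynamics generated by $L$. (See \cite{GJ} for its use with cutoff interactions in flat space.) We need the following parts of this construction. Every $F\in L^2(\mu_\beta)$ which depends only on the times $0\le\tau\le\beta/2$ defines a vector $[F]$. If $\Theta$ is the reflection $\tau\to-\tau$, then
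\begin{equation}\label{KL}
\|[F]\|^2=\langle\overline{\Theta F}\,F\rangle\le\|F\|_2^2,\qquad e^{-\tau L}[F]=[F_\tau].
\end{equation}
The second identity holds whenever the translate $F_\tau$ also depends only on those times.

For real $f,f'$ the Wightman function is
\begin{equation}
W_\beta(t;f,f')=\big([\phi(0,f)],\,e^{-itL}[\phi(0,f')]\big).
\end{equation}
It is analytic for $-\beta<\operatorname{Im}t<0$ and continuous on the closed strip. At $t=-i\tau$ it equals $\langle\phi(\tau,f)\phi(0,f')\rangle$, so it is symmetric in $f,f'$. We write $W_\beta(t,x_1,x_2)$ for its kernel.

In Section~\ref{sec:horizon} we prove the following statement.

\medskip\noindent{\bf (I)} \emph{For every $P$ as above and every $\beta>0$ there is a constant $K_{P,\beta}$ such that, as distributions,}
\begin{multline}\label{horizon}
\lim_{\lambda\to\infty}\Big[W_\beta(t,\lambda+x_1,\lambda+x_2)-\frac\lambda\beta\Big]\\
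=K_{P,\beta}+\frac{x_1+x_2}{2\beta}-\frac1{4\pi}\log\Big[2\cosh\frac{2\pi(x_1-x_2)}\beta-2\cosh\frac{2\pi(t-i0)}\beta\Big].
\end{multline}
\emph{The function $W_\beta$ is de Sitter invariant if and only if $\beta=2\pi$.}

\medskip
In particular the leading singularity is $2\pi/\beta$ times the one at the Gibbons--Hawking temperature, whatever the coupling.

The other two results concern double wells. By this we mean that $U$ is even, vanishes only at $\pm1$, and has $U''(1)>0$. The basic example is
\begin{equation}
P(\phi)=\frac{M^2}{8a^2}\,(\phi^2-a^2)^2,\qquad M>0\ \text{arbitrary}.
\end{equation}
Fix a double well $U$, a real $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi\,dx=1$, and $0<\epsilon<1$. In Sections~\ref{sec:GD}--\ref{sec:vacuum} we show that there are $c>0$, $a_0$ and $\beta_0$ such that the following hold for all $a\ge a_0$.

\medskip\noindent{\bf (II)} \emph{For all $\beta\ge\beta_0$ and all real $t$ with $|t|\le\beta^{ca^2}$,}
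\begin{equation}\label{plateau}
\big|W_\beta(t;\chi,\chi)-a^2\big|\le\epsilon a^2 .
\end{equation}

\noindent{\bf (III)} \emph{The measures $\mu_\beta$ have limit points as $\beta\to\infty$. Each limit point equals $\frac12(\mu_++\mu_-)$, where $\mu_\pm$ are mutually singular, invariant under time translations, reflection positive, and exchanged by $\phi\to-\phi$. They satisfy}
\begin{equation}\label{ssb}
\big|\langle\phi(\tau,\chi)\rangle_{\mu_\pm}\mp a\big|\le\epsilon a .
\end{equation}
\emph{The Hamiltonian reconstructed from the limit point has at least two independent ground states.}

\section{Anomalous singularities at the horizon}\label{sec:horizon}

\subsection{Imaginary time}

We begin with the free covariance. Let $y_\pm>0$ solve $y''=gy$ and be bounded at $\pm\infty$. Normalize them so that $y_+(+\infty)=1$ and their Wronskian is one. Since $g$ decays exponentially, they grow linearly at the opposite ends. As $x\to+\infty$ we have $y_+=1+O(e^{-2x})$ and $y_-=x+c_0+o(1)$. With $x_<=\min(x,x')$ and $x_>=\max(x,x')$,
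\begin{equation}\label{res}
R_0(x,x')=y_-(x_<)\,y_+(x_>),\qquad 0\le R_\omega(x,x')\le R^0_\omega(x,x'):=\frac{e^{-|\omega||x-x'|}}{2|\omega|}\quad(\omega\ne0).
\end{equation}
The resolvent identity gives
\[
0\le(R^0_\omega-R_\omega)(x,x')\le\frac1{4\omega^2}\int e^{-|\omega||x-y|}g(y)\,dy .
\]
The sum of the right side over $\omega\neq0$ tends to zero as $x\to\infty$. In (\ref{cov}) we may therefore replace $R_\omega$ by $R^0_\omega$, and $R_0$ by $x_<+c_0$. Summing the series we get $C=C^0+c_0/\beta+o(1)$, where
\begin{equation}\label{C0}
C^0(z,z')=\frac{x+x'}{2\beta}-\frac1{4\pi}\log\Big[2\cosh\frac{2\pi(x-x')}\beta-2\cos\frac{2\pi(\tau-\tau')}\beta\Big].
\end{equation}
The error is continuous, also at $z=z'$, and tends to zero uniformly as $x_<\to\infty$.

Now let $G(z,z')=\langle\phi(z)\phi(z')\rangle$. By the Cameron--Martin formula,
\[
\langle e^{\phi(f)}\rangle=\cZ(U)^{-1}e^{C(f,f)/2}\,E\,e^{-\Phi_U(\phi+Cf)} .
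\]
Differentiating twice at $f=0$, and writing $C_z=C(z,\cdot)$, we find
\begin{gather}
G(z,z')=C(z,z')+B(C_z,C_{z'}),\label{dyson}\\
B(h,h')=\Big\langle\int gh\,\wick{P'(\phi)-\phi}\;\int gh'\,\wick{P'(\phi)-\phi}\;-\int ghh'\,\wick{P''(\phi)-1}\Big\rangle .\notag
\end{gather}
For any polynomial $Q$, the kernel $g(x)^{1/2}E[\wick{Q(\phi(z))}\,\wick{Q(\phi(z'))}]\,g(x')^{1/2}$ is Hilbert--Schmidt by (\ref{Cbound}). So $\int gk\,\wick{Q(\phi)}$ has $L^2(\nu)$ norm at most $K(\int gk^2)^{1/2}$. By hypercontractivity the same bound holds in $L^4(\nu)$. Since $d\mu_\beta/d\nu\in L^2(\nu)$, it follows that
\begin{equation}\label{Bbound}
|B(h,h')|\le K\,|h|_4\,|h'|_4,\qquad |h|_4=\Big(\int g\,h^4\Big)^{1/4}.
\end{equation}

The map $z\mapsto C_z$ is continuous in this norm, and it has a limit as $x\to\infty$. Indeed, the zero mode $R_0(x,\cdot)/\beta$ tends to $y_-/\beta$ by dominated convergence. By (\ref{res}) and the Hausdorff--Young inequality, the sum of the other modes has $L^4(d\tau')$ norm at most $Ke^{-2\pi|x-x'|/\beta}$, so it tends to zero in $|\cdot|_4$. Therefore
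\begin{equation}\label{euclid}
G(z,z')=C^0(z,z')+K_{P,\beta}+o(1),\qquad K_{P,\beta}=\frac{c_0}\beta+\frac{B(y_-,y_-)}{\beta^2},
\end{equation}
with an error of the same kind as before. Letting $z'\to z$ and using (\ref{wick}), we obtain in passing
\begin{equation}
\langle\wick{\phi^2(x)}\rangle=\Big(\frac1\beta-\frac1{2\pi}\Big)|x|+\mathrm{const}+o(1),\qquad|x|\to\infty .
\end{equation}

\subsection{Real time}

Let $f$ be a real test function, $f_\lambda=f(\cdot-\lambda)$, and
\[
w_\lambda(t)=W_\beta(t;f_\lambda,f_\lambda)=\int e^{-i\omega t}\,d\varrho_\lambda(\omega).
\]
The spectral measure is positive and satisfies $d\varrho_\lambda(-\omega)=e^{-\beta\omega}d\varrho_\lambda(\omega)$. Hence
\begin{equation}
\tfrac12\int\big(1-e^{-\beta\omega/2}\big)^2d\varrho_\lambda=w_\lambda(0)-w_\lambda(-i\beta/2).
\end{equation}
The right side stays bounded as $\lambda\to\infty$, by (\ref{euclid}). So $\int\min(1,\omega^2)\,d\varrho_\lambda\le K$.

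This controls $w_\lambda(t)-w_\lambda(0)$ on the closed strip. The frequencies $|\omega|>1$ contribute at most $K$, because $|e^{-i\omega t}|\le1+e^{-\beta\omega}$. For $|\omega|\le1$ we expand the exponential to first order. The linear term is bounded because $\int_{-1}^1\omega\,d\varrho_\lambda=\int_0^1\omega(1-e^{-\beta\omega})\,d\varrho_\lambda\le K$. Thus
\[
|w_\lambda(t)-w_\lambda(0)|\le K(1+|t|^2).
\]
The functions $w_\lambda(t)-\frac\lambda\beta(\int f\,dx)^2$ are therefore locally uniformly bounded on the closed strip. By (\ref{euclid}) they converge at $t=-i\tau$. By Vitali's theorem they converge in the open strip to the continuation of that limit, and the uniform bound implies weak convergence of the boundary values. Polarization in $f$ gives (\ref{horizon}).

\subsection{De Sitter invariance}

Suppose that $\xi_1+\xi_2$ annihilates $W_\beta$. After the shift $x\to x+\lambda$, the vector field $2e^{-\lambda}\xi$ of (\ref{killing}) tends smoothly to $e^x(\cosh t\,\partial_x+\sinh t\,\partial_t)$. This limit, acting on both points, must annihilate the right side of (\ref{horizon}). At $t_1=t_2=0$ and $x_1\ne x_2$, where that function is smooth, the condition reads
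\begin{equation}
e^{x_1}+e^{x_2}-(e^{x_1}-e^{x_2})\coth\frac{\pi(x_1-x_2)}\beta=0 .
\end{equation}
It says that $\coth\frac{x_1-x_2}2=\coth\frac{\pi(x_1-x_2)}\beta$, so $\beta=2\pi$.

Conversely, let $\beta=2\pi$. Then $\nu$ is the free measure on the round sphere, and (\ref{wick}) differs from ordinary Wick ordering by a constant shift of $c_\kappa$. So $\mu_{2\pi}$ is the $P(\phi)_2$ measure on the sphere, whose real time continuation is de Sitter invariant \cite{FHN,BJM}. This proves (I).

\section{Gaussian domination in the static patch}\label{sec:GD}

From now on $U$ is a double well and $\beta\ge4$. We write $\beta=2^N\ell$ with $1\le\ell<2$. A \emph{$k$-block} is one of the arcs $[i2^k\ell,(i+1)2^k\ell]$, $i\in\mathbb Z$, of the time circle.

Shift the field by the constant $h=a$ and apply Jensen's inequality. The terms of order $a^2$ cancel because $U(1)=0$, and the odd Wick powers have mean zero. We obtain
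\begin{equation}\label{lower}
\log\cZ(U)\ge-E\,\Phi_U(\phi+a)-\tfrac12\|a\|_\cK^2\ge-K\beta .
\end{equation}

We shall use the chessboard estimate \cite{FILS}, a consequence of reflection positivity. Divide the circle into $2^p$ equal arcs, $p\ge1$, and let $F_i\ge0$ depend on the field in the $i$-th arc. Let $F_i^{(j)}$ be its copy in the $j$-th arc, obtained by successive reflections. Then
\begin{equation}\label{chess}
\Big\langle\prod_iF_i\Big\rangle\le\prod_i\Big\langle\prod_jF_i^{(j)}\Big\rangle^{2^{-p}}.
\end{equation}

\subsection{Gradients of the field}

There is no reflection positivity about a general line $x=\mathrm{const}$, and so no exact Gaussian domination for $\partial_x\phi$. We prove the following substitute. \emph{There is $x_*>0$, depending only on $U$, such that for large $a$}
\begin{equation}\label{GD}
\Big\langle\exp\int\big(F_0\,\partial_\tau\phi+F_1\,\partial_x\phi\big)\Big\rangle\le\exp\Big[\frac12\int(F_0^2+F_1^2)+\frac a8\int_0^\beta\sup_x|F_1|\,d\tau\Big].
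\end{equation}
\emph{Here $F_0$ is any square integrable function. The function $F_1$ satisfies $|F_1|\le a$, is independent of $\tau$ on each $0$-block, and as a function of $x$ is Lipschitz with compact support in $[x_*,\infty)$.}

Take first $F_0=0$ and $F_1=b(x)$, with $\sup|b|=\theta a$ and $0<\theta\le1$. Let $h(x)=\int_{-\infty}^xb$, which belongs to $\cK$, and let $U_h(x,s)=U(s+h(x)/a)$. In the Cameron--Martin formula for the shift by $h$, the terms coming from the reference mass cancel:
\begin{equation}
\Big\langle\exp\int b\,\partial_x\phi\Big\rangle=\exp\Big(\frac12\int b^2\Big)\,\frac{\cZ(U_h)}{\cZ(U)} .
\end{equation}
Write $U_h=(1-\theta)U+\theta Q$, so that
\[
Q=U+\sum_{i\ge1}\theta^{-1}(h/a)^i\,U^{(i)}(s)/i!\,.
\]
We have $|h|\le\theta a(x-x_*)_+$ and $|h'|\le\theta a$. Hence $Q$ is admissible, uniformly in $b$ and $x_*$. By Young's inequality, $Q\ge\frac12U-K(1+x-x_*)^{2n}\mathbf 1_{x>x_*}$. H\"older's inequality, (\ref{upper}) and (\ref{lower}) now give
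\begin{equation}
\log\frac{\cZ(U_h)}{\cZ(U)}\le\theta\log\frac{\cZ(Q)}{\cZ(U)}\le\theta\beta\,\big(Ke^{-2x_*}a^2+Ka\big).
\end{equation}
Fix $x_*$ so that $Ke^{-2x_*}\le1/16$. For large $a$ the right side is at most $\theta\beta a^2/8$. This is (\ref{GD}) in the present case.

Next let $(F_0,F_1)$ be a step function of $\tau$ on a dyadic partition, with $F_0$ bounded and of compact support. Refine the partition to $2^p$ arcs and apply (\ref{chess}). Reflections change the sign of $\partial_\tau\phi$. So an arc on which $(F_0,F_1)=(f,b)$ gives the factor
\begin{equation}\label{factor}
\Big\langle\exp\Big(X_p+\int b\,\partial_x\phi\Big)\Big\rangle^{2^{-p}},\qquad X_p=\int\varepsilon_p(\tau)f(x)\,\partial_\tau\phi ,
\end{equation}
where $\varepsilon_p=\pm1$ alternates from arc to arc.

Under $\nu$, the variable $\int F_0\,\partial_\tau\phi$ is Gaussian with variance at most $\int F_0^2$. Hence $EX_p^2\le\int f^2$, and $X_p\to0$ weakly in $L^2(\nu)$ as $p\to\infty$. It follows that $\exp(X_p-\frac12EX_p^2)\to1$ weakly in $L^2(\nu)$: the sequence is bounded, and one checks the convergence against exponentials of the field. Since $\exp(-\Phi_U+\int b\,\partial_x\phi)\in L^2(\nu)$, the expectation in (\ref{factor}) has upper limit at most
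\[
\exp\Big(\frac12\int f^2\Big)\Big\langle\exp\int b\,\partial_x\phi\Big\rangle .
\]
Each of the finitely many values $(f,b)$ occupies a fixed fraction of the arcs. Multiplying the factors gives (\ref{GD}). A general $F_0$ follows by approximation in $L^2$ and Fatou's lemma.

\subsection{The cost of a kink}

We follow the field through the averages
\begin{equation}
\bar\phi(\tau)=\int_{x_*}^{x_*+1}\phi(\tau,x)\,dx,\qquad u_I=\frac1{a|I|}\int_I\bar\phi(\tau)\,d\tau .
\end{equation}
Let $I^-,I^+$ be adjacent arcs of length $T\ge1$. We call $a(u_{I^+}-u_{I^-})$ a \emph{dipole}, with \emph{arms} $I^\pm$. A \emph{dipole sum of order $J$} is plus or minus a sum of at most $J$ dipoles which have a common centre in $\ell\mathbb Z$ and distinct arm lengths of the form $2^i\ell$, $i\geq0$. Its support is the union of the arms.

\emph{If $X_1,\dots,X_m$ are dipole sums of order $J$ with non-overlapping supports, then}
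\begin{equation}\label{kink}
\mu_\beta\big(X_i\ge Ja\ \text{ for all }i\big)\le e^{-mJa^2/128}.
\end{equation}

To see this we write a dipole in terms of $\nabla\phi$. Put
\[
f=T^{-1}(\mathbf 1_{I^+}-\mathbf 1_{I^-}),\qquad\chi_T=T^{-1}\mathbf 1_{[x_*+T,\,x_*+2T]} .
\]
Let $\tilde f(\tau)$ be the primitive of $f$ which vanishes outside $I^-\cup I^+$. Let $b_T(x)$ be the compactly supported primitive of $\mathbf 1_{[x_*,x_*+1]}-\chi_T$. Both are bounded by one, and
\begin{equation}
a(u_{I^+}-u_{I^-})=-\int\big(\tilde f(\tau)\chi_T(x)\,\partial_\tau\phi+f(\tau)\,b_T(x)\,\partial_x\phi\big).
\end{equation}
Both coefficients are bounded by $1/T$ and supported in $(I^-\cup I^+)\times[x_*,x_*+2T]$, a rectangle of area $4T^2$. For a dipole sum these rectangles are nested. Its coefficients $(F_0,F_1)$ therefore satisfy
\begin{equation}
\int(F_0^2+F_1^2)\le16\sum_{T\le T'}\frac T{T'}\le32J,\qquad\int\sup_x|F_1|\,d\tau\le2J,\qquad|F_1|\le2 .
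\end{equation}
Apply (\ref{GD}) to $\frac a{64}\sum_iX_i$. Each of the two terms in the exponent is at most $mJa^2/256$. Markov's inequality then gives (\ref{kink}).

\subsection{Short time scales}

Let $\dd(s)=\big||s|-1\big|$ be the distance from $s$ to the minima of $U$. It is $1$-Lipschitz, and $\dd^2\le KU$. Suppose that an integrable functional $Y$ satisfies
\begin{equation}\label{Yhyp}
Y(\phi+av)\le\tfrac34a^2\cE(v)+\Xi'(\phi),\qquad E\,\Xi'\le K\beta .
\end{equation}
Then (\ref{var}), (\ref{tal}) and (\ref{lower}) give $\langle e^Y\rangle\le e^{Ka\beta}$. We apply this to
\begin{equation}
Y_1=\gamma a^2\!\int_0^\beta\!\dd(\bar\phi/a)^2\,d\tau,\qquad
Y_2=\gamma\!\int_0^\beta\!\Big(\phi(\tau,f)-\bar\phi(\tau)\!\int\! f\,dx\Big)^2d\tau,\qquad
Y_3=\gamma a^2\sum_I\dd(u_I)^2 .
\end{equation}
In $Y_2$, the function $f$ has $\int f^2dx\le1$ and support in a fixed bounded interval. In $Y_3$, the sum runs over all $k$-blocks, for a fixed $k\le N-1$.

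Each of these satisfies (\ref{Yhyp}) if $\gamma>0$ is small. Indeed, for $S=[x_*,x_*+1]$ or $S=I\times[x_*,x_*+1]$, Poincar\'e's inequality bounds the average $v_S$ of $v$ over $S$ by
\[
\dd(v_S)^2\le\frac2{|S|}\int_S\big(\dd(v)^2+(v-v_S)^2\big)\le K\int_S\big(gU(v)+\tfrac12|\nabla v|^2\big).
\]
Similarly, $(v(\tau,f)-\bar v(\tau)\int f\,dx)^2\le K\int(\partial_xv)^2dx$. The remainder $\Xi'$ is a multiple of the sum or integral of the squares of the corresponding averages of $\phi$. These have bounded variances by (\ref{Cbound}). The constants depend on $k$ and on the support of $f$, but not on $a$ or $\beta$.

For $Y_1$ and $Y_2$, Jensen's inequality and time translation invariance give
\begin{equation}\label{sharp}
\big\|\dd(\bar\phi(\tau)/a)\big\|_2\le\frac K{\sqrt a},\qquad
\Big\|\phi(\tau,f)-\bar\phi(\tau)\int f\,dx\Big\|_2\le K\sqrt a\,\Big(\int f^2dx\Big)^{1/2}.
\end{equation}
For $Y_3$ we use (\ref{chess}) and Markov's inequality. For any $m$ distinct $k$-blocks $I_i$ and any $\eta>0$,
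\begin{equation}\label{blocks}
\mu_\beta\big(\dd(u_{I_i})>\eta/2\ \text{ for all }i\big)\le\exp\big[-m\,(\gamma\eta^2a^2/4-Ka)\big].
\end{equation}

\section{Order on all time scales}\label{sec:scales}

Put $\eta=(\epsilon/20)^2$ and $\eta_k=\eta\,(1-1/k)$. A \emph{$k$-pair} consists of two adjacent $k$-blocks. We call it \emph{good} if there is a sign $\sigma=\pm1$ such that $|u_I-\sigma|\le\eta_k$ for both of its blocks, and \emph{bad} otherwise. Two pairs are \emph{disjoint} if they have no block in common.

We prove that \emph{there are $k_0$ and $c_1>0$ such that, for large $a$, for $k_0\le k\le N-2$, and for any $m$ mutually disjoint $k$-pairs,}
\begin{equation}\label{main}
\mu_\beta(\text{all $m$ pairs are bad})\le2^{-Akm},\qquad A=c_1a^2 .
\end{equation}
The constants do not depend on $\beta$. We choose $k_0\ge240$ so large that
\begin{equation}\label{k0}
(3+2J)\,2^{-J}\le\eta/k^2\qquad\text{for all }k\ge k_0,\quad J=\lfloor k/15\rfloor .
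\end{equation}

One remark is used twice. Suppose that every bad pair is of one of two types. Suppose also that, for every $m$, any $m$ disjoint pairs are all of the first type with probability at most $p_1^m$, and all of the second type with probability at most $p_2^m$. Sum over the assignments of types and use $\min(p,p')\le p^{3/4}p'^{1/4}$. This gives
\begin{equation}\label{types}
\mu_\beta(\text{all $m$ pairs are bad})\le\big(p_1^{3/4}+p_2^{1/4}\big)^m .
\end{equation}

\subsection{The initial scales}

Let $k_0\le k\le2k_0$. In a bad pair, either one of the two blocks has $\dd(u_I)>\eta/2$, or the two averages are close to opposite minima. In the second case the corresponding dipole has modulus at least $a$. By (\ref{blocks}) and (\ref{kink}) we may take
\[
p_1=2e^{-\gamma\eta^2a^2/4+Ka},\qquad p_2=2e^{-a^2/128}.
\]
Only finitely many $k$ are involved. So (\ref{types}) gives (\ref{main}) for some $0<c_1\le10^{-4}$ and all large $a$.

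\subsection{The inductive step}

Let $k>2k_0$, and assume (\ref{main}) for all lower levels from $k_0$ on. Put
\[
J=\lfloor k/15\rfloor,\qquad j=k-3J,\qquad r=2^{3J}.
\]
Then $j\ge4k/5\ge k_0$ and $J\ge k/16$. A $k$-pair consists of $2r$ consecutive $j$-blocks, whose averages we denote by $u_1,\dots,u_{2r}$. We introduce two types of $k$-pair.
\begin{enumerate}
\item The pair contains two disjoint bad $j$-pairs.
\item One of the following dipole sums, supported in the pair, is at least $Ja$. The first kind are the single dipoles $\pm a(u_{i+1}-u_i)$. The second kind are plus or minus the sum of the $J$ dipoles centred at an endpoint of a $j$-block, with arms of $2^J,2^{J+1},\dots,2^{2J-1}$ blocks of level $j$.
\end{enumerate}

We claim that a pair of neither type is good. Since it is not of the first type, all its bad $j$-pairs contain a common block, with index $i_0$ say. Overlapping good $j$-pairs have the same sign. So there are signs $\sigma_\pm$ such that
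\begin{equation}\label{sides}
|u_i-\sigma_-|\le\eta_j\quad(i<i_0),\qquad|u_i-\sigma_+|\le\eta_j\quad(i>i_0).
\end{equation}
The first statement holds if $i_0\ge3$, and the second if $i_0\le2r-2$. Every block is at most two steps away from a block of a good $j$-pair. Since the $k$-pair is not of the second type, each step changes $u_i$ by less than $J$. Hence
\begin{equation}\label{large}
|u_i\pm1|\le3+2J\qquad\text{for all }i .
\end{equation}

Suppose that $2^{2J}<i_0\le2r-2^{2J}$ and $\sigma_-\ne\sigma_+$. Centre the $J$ dipoles of the second kind at the left endpoint of block $i_0$. The average over each left arm is within $\eta$ of $\sigma_-$. By (\ref{sides}), (\ref{large}) and (\ref{k0}), the average over each right arm is within $2\eta$ of $\sigma_+$. Each dipole, multiplied by $\sigma_+$, is then at least $(2-3\eta)a\ge a$. So the pair would be of the second type, which we excluded.

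In all remaining cases, all but at most $2^{2J}$ of the $u_i$ are within $\eta_j$ of one sign $\sigma$. Each of the two $k$-blocks then satisfies
\begin{equation}
|u_I-\sigma|\le\eta_j+\frac{2^{2J}(3+2J)}r\le\eta_j+\frac\eta{k^2}\le\eta_k .
\end{equation}
This proves the claim.

It remains to count. A $k$-pair contains at most $4r^2$ choices of two $j$-pairs, and at most $8r$ of the listed dipole sums. By the induction hypothesis and (\ref{kink}), we may take $p_1=4r^2\,2^{-2Aj}$ and $p_2=8r\,e^{-Ja^2/128}$. Since $r\le2^{k/5}$,
\begin{equation}
p_1^{3/4}\le2^{\,3/2+3k/10-6Ak/5},\qquad p_2^{1/4}\le2^{\,3/4+k/20-ka^2/8192}.
\end{equation}
For large $a$ we have $A\ge2$ and $a^2/8192\ge A+1$. Both quantities are then at most $\frac12\,2^{-Ak}$, and (\ref{types}) gives (\ref{main}) at level $k$.

\section{Wightman functions at large time-like separation}\label{sec:time}

We now prove (II). Let $\beta_0\ge64$ be so large that $N-2\ge k_0$ for $\beta\ge\beta_0$. Let $I_1=[0,\beta/4],\dots,I_4$ be the four $(N-2)$-blocks. Let $u$ be the average $u_I$ over the whole circle, and put $\sigma=\sign u$.

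Apply (\ref{main}) to each of the four pairs, and note that $2^{N-2}\ge\beta^{1/2}$. Outside an event of probability at most
\begin{equation}
\delta=4\beta^{-A/2},
\end{equation}
all four averages $u_{I_i}$, and hence $u$, are within $\eta$ of $\sigma$. We increase $\beta_0$ so that $\delta\le\eta/4$.

The variable $\sigma$ is invariant under time translations. Therefore
\[
\langle\sigma\bar\phi(\tau)\rangle=a\langle|u|\rangle\ge a(1-\eta)(1-\delta).
\]
By (\ref{sharp}), $\|\bar\phi(\tau)\|_2\le a+K\sqrt a$. Expanding the square gives $\|\bar\phi(\tau)-a\sigma\|_2^2\le3\eta a^2$ for large $a$. Using (\ref{sharp}) once more,
\begin{equation}\label{frozen}
\|\phi(\tau,\chi)-a\sigma\|_2\le2\sqrt\eta\,a\qquad\text{for all }\tau .
\end{equation}
Thus a single sign describes the field around the whole thermal circle.

To pass to real time we construct an approximate zero mode of $L$. Let $s_i=\sign u_{I_i}$ and $\psi=[s_1]$. The variable $s_2$ is the translate of $s_1$ by $\beta/4$, and both depend only on the times in $[0,\beta/2]$. By (\ref{KL}),
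\begin{equation}
\big\|(1-e^{-\beta L/4})\psi\big\|\le\|s_1-s_2\|_2\le2\sqrt\delta=4\beta^{-A/4}.
\end{equation}
For all real $\omega$ and $t$ we have
\[
|e^{-i\omega t}-1|\le\Big(2+\frac{4|t|}\beta\Big)\min\Big(1,\frac{\beta|\omega|}4\Big)\le\Big(4+\frac{8|t|}\beta\Big)\big|1-e^{-\beta\omega/4}\big| .
\]
By the spectral theorem, for $|t|\le\beta^{A/4}$,
\begin{equation}
\|(e^{-itL}-1)\psi\|\le16\beta^{-A/4}+32\beta^{-1}\le\sqrt\eta .
\end{equation}
The last inequality holds after a final increase of $\beta_0$, which is independent of $a$ since $A\ge2$.

Let $\psi_\chi=[\phi(0,\chi)]$. By (\ref{KL}) and (\ref{frozen}),
\[
\|\psi_\chi-a\psi\|\le2\sqrt\eta\,a+a\|\sigma-s_1\|_2\le3\sqrt\eta\,a .
\]
So $\|(e^{-itL}-1)\psi_\chi\|\le7\sqrt\eta\,a$. Also $\|\psi_\chi\|=\|\phi(0,\chi)\|_2$ differs from $a$ by at most $2\sqrt\eta\,a$. Consequently
\begin{equation}
\big|W_\beta(t;\chi,\chi)-a^2\big|\le\|\psi_\chi\|\,\|(e^{-itL}-1)\psi_\chi\|+\big|\|\psi_\chi\|^2-a^2\big|\le20\sqrt\eta\,a^2=\epsilon a^2 .
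\end{equation}
This is (\ref{plateau}), with $c=c_1/4$.

Since $\mu_\beta$ is even, the thermal mean of $\phi$ vanishes. The plateau therefore belongs to the connected correlation function, and it bounds the relaxation time from below.

\section{The vacuum of the static observer}\label{sec:vacuum}

We finally prove (III). Fix $a\ge a_0$ and regard $\mu_\beta$ as a measure on periodic distributions in $\mathcal D'(\mathbb R^2)$. For test functions $\varphi$ supported in a fixed bounded range of $x$, (\ref{sharp}) gives
\begin{equation}\label{tight}
\|\phi(\varphi)\|_2\le Ka\int d\tau\,\Big(\int\varphi(\tau,x)^2dx\Big)^{1/2},
\end{equation}
uniformly in $\beta$. The family $\mu_\beta$ is therefore tight. Let $\mu_\infty$ be the limit along a sequence $\beta\to\infty$. It is even, invariant under time translations and reflection positive. By Fatou's lemma it satisfies (\ref{tight}), and also (\ref{sharp}) after averaging over any time interval. In particular the variables $u_I$ are defined in $L^2(\mu_\infty)$.

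Pass to a subsequence along which $\ell\to\ell_*\in[1,2]$. By (\ref{tight}), the law of $u_{[0,2^k\ell]}$ under $\mu_\beta$ converges to that of $u_{[0,2^k\ell_*]}$ under $\mu_\infty$. Then (\ref{main}) with $m=1$ gives
\begin{equation}
\mu_\infty\big(\dd(u_{[0,2^k\ell_*]})>\eta\big)\le2^{-Ak},\qquad k\ge k_0 .
\end{equation}
By the mean ergodic theorem, $u_{[0,T]}$ and $u_{[-T,0]}$ converge in $L^2(\mu_\infty)$ to the same translation invariant variable $u_\infty$ as $T\to\infty$. The last estimate shows that $\dd(u_\infty)\le\eta$ almost surely. By symmetry, the two events $\pm u_\infty>0$ each have probability $\frac12$. Let $\mathbf 1_\pm$ be their indicators, and put
\[
d\mu_\pm=2\cdot\mathbf 1_\pm\,d\mu_\infty .
\]

The measures $\mu_\pm$ are mutually singular, translation invariant, and exchanged by $\phi\to-\phi$. The functions $\mathbf 1_\pm$ are invariant under $\Theta$ and depend only on the field at positive times. Hence $\mu_\pm$ are reflection positive. The mean of $\bar\phi$ in $\mu_\pm$ equals $a\langle u_\infty\rangle_{\mu_\pm}$, which is within $\eta a$ of $\pm a$. By (\ref{sharp}), the mean of $\phi(\tau,\chi)$ differs from it by at most $K\sqrt a$. This gives (\ref{ssb}) for large $a$.

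In the Osterwalder--Schrader Hilbert space of $\mu_\infty$, the vectors $[\mathbf 1_+]$ and $[\mathbf 1_-]$ are orthogonal and have squared norm $\frac12$. Both are fixed by the semigroup $e^{-\tau H}$, where $H\ge0$ is the Hamiltonian. They are two independent ground states, and (III) is proved.

\section{Conclusions and outlook}

We have constructed the thermal states of the $P(\phi)_2$ model in the static patch at every temperature. The horizon singularity found at tree level in \cite{ABDM} is exact. The interaction changes only an additive constant in (\ref{horizon}), so no polynomial interaction makes a state with $\beta\ne2\pi$ regular at the horizon or de Sitter invariant.

The long time behaviour is not protected in this way. For a wide double well, the relaxation time at low temperature is at least $\beta^{ca^2}$. This power can be made arbitrarily large, while for free fields the relaxation time is proportional to $\beta$ \cite{ABDM,DZ}. At zero temperature the symmetry is broken, although the patch has finite spatial volume.

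Several questions are not settled here. We have not proved that the static vacuum is unique for narrow wells, nor located the transition, nor shown that the limit $\beta\to\infty$ exists without passing to subsequences. Our constant $c$ is not optimal, and (II) gives no upper bound on the relaxation time. The proofs are two-dimensional, so the four-dimensional prediction of \cite{FM} remains to be established beyond one loop.

\appendix
\section{Appendix}

\subsection{The covariance and the Wick powers}\label{app:cov}

Let $C_1=(-\Delta+1)^{-1}$ on the cylinder. Since $g\le1$, each Fourier coefficient of $C-C_1$ is a positive operator with a continuous kernel. For $|\omega|\le1$ its diagonal is at most $R_0(x,x)\le K(1+|x|)$, by (\ref{res}). For $|\omega|>1$ its diagonal is at most
\[
\frac1{2|\omega|}-\frac1{2\sqrt{\omega^2+1}}\le\frac1{4|\omega|^3}.
\]
So $C-C_1$ is a continuous positive definite kernel whose diagonal is at most $K(1+|x|)$, uniformly in $\beta\ge1$. The kernel $C_1$ has the usual singularity $-\frac1{2\pi}\log|z-z'|$. It follows that $w(x)=\lim_\kappa(E\phi_\kappa^2-c_\kappa)$ exists, and that
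\begin{equation}\label{Cbound}
|C(z,z')|\le K\big(1+|x|+|x'|+\log_+|z-z'|^{-1}\big),\qquad|w(x)|\le K(1+|x|).
\end{equation}
The powers (\ref{wick}) are thus combinations of the ordinary Wick powers of $\nu$, with coefficients polynomial in $w$.

Take a smooth partition of unity $\sum_\Lambda\vartheta_\Lambda^2=1$, subordinate to boxes $\Lambda$ of size of order one with bounded overlap. Let $x_\Lambda$ be the position of $\Lambda$, and $g_\Lambda=g(x_\Lambda)$. From (\ref{Cbound}), Wick's theorem and hypercontractivity give, as in flat space \cite{Simon},
\begin{equation}\label{moments}
E\,\big\|\vartheta_\Lambda\wick{\phi^k}\big\|^q_{H^{-s,p}}\le K(1+|x_\Lambda|)^{kq/2},\qquad s>0,\quad1<p,q<\infty .
\end{equation}
Here $H^{s,p}$ is the Bessel potential space, and $K$ depends on $k,s,p,q$. The limits (\ref{wick}) converge in these norms.

We fix versions of the Wick powers by taking the limit along one sequence $\kappa\to\infty$ for which the errors, summed over $\Lambda$ with weights $g_\Lambda^{1/2}$, tend to zero almost surely. Every $h\in\cK$ has $\|h\|_{H^1(\Lambda)}\le K(1+|x_\Lambda|)^{1/2}\|h\|_\cK$. By the product estimate (\ref{interp}) below, the binomial expansion of $\wick{(\phi+h)^k}$ can then be used in $\Phi_Q$, for almost every $\phi$ and for all $h\in\cK$ at once.

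\subsection{The variational bound}\label{app:var}

Let $h=av$ and $Q_k=\frac1{k!}\partial_s^k(Q-\frac12s^2)$. The binomial expansion gives
\begin{equation}\label{expand}
\Phi_Q(\phi+h)+\tfrac12\|h\|_\cK^2=a^2\!\int\big(gQ(x,v)+\tfrac12|\nabla v|^2\big)+\sum_{k=1}^{2n}a^{2-k}\int g\,Q_k(x,v)\,\wick{\phi^k}.
\end{equation}
In the sum, $a^{2-k}\le a$ and $Q_k$ has degree at most $2n-1$ in $s$. Put
\[
p=\frac{2n}{2n-1}<2,\qquad e_\Lambda=1+\int_\Lambda\big(U(v)+|\nabla v|^2\big),\qquad f_\Lambda=\vartheta_\Lambda\,g\,Q_k(x,v).
\]
Since $s^{2n}\le K(1+U(s))$, and $H^1(\Lambda)$ embeds in every $L^q(\Lambda)$ with $q<\infty$,
\[
\|f_\Lambda\|_{L^p}\le Kg_\Lambda(1+|x_\Lambda|)^{2n}e_\Lambda^{1-1/2n},\qquad
\|f_\Lambda\|_{H^{1,p}}\le Kg_\Lambda(1+|x_\Lambda|)^{2n}e_\Lambda^{\,n}.
\]
Interpolating, we find $s>0$ and $\theta>0$, depending only on $n$, such that
\begin{equation}\label{interp}
\|f_\Lambda\|_{H^{s,p}}\le Kg_\Lambda(1+|x_\Lambda|)^{2n}e_\Lambda^{1-\theta}.
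\end{equation}
Let $N_\Lambda=(1+|x_\Lambda|)^{2n}\sum_k\|\vartheta_\Lambda\wick{\phi^k}\|_{H^{-s,2n}}$. By duality and Young's inequality, for any $\varepsilon>0$ the sum in (\ref{expand}) has modulus at most
\begin{equation}
Ka\sum_\Lambda g_\Lambda N_\Lambda\,e_\Lambda^{1-\theta}\le a\sum_\Lambda g_\Lambda\big(\varepsilon\,e_\Lambda+K_\varepsilon N_\Lambda^{1/\theta}\big).
\end{equation}
On $\Lambda$ the function $g$ is comparable to $g_\Lambda$, and $g\le1$. Hence $\sum_\Lambda g_\Lambda e_\Lambda\le K(\beta+\cE(v))$. Choosing $\varepsilon$ small gives (\ref{var}), with $\Xi=K\beta+K\sum_\Lambda g_\Lambda N_\Lambda^{1/\theta}$. The bound $E\,\Xi\le K\beta$ follows from (\ref{moments}) and the exponential decay of $g$.

For (\ref{tal}) we use Talagrand's inequality in infinite dimensions \cite{Tal,FU}. It states that if a probability measure $\rho$ has finite relative entropy $S(\rho|\nu)$, then there is a coupling of $\phi\sim\nu$ and $\phi+h\sim\rho$ with $h\in\cK$ and $\frac12E\|h\|_\cK^2\le S(\rho|\nu)$. Apply it to $d\rho\propto e^{-\Psi_l}d\nu$, where $\Psi_l=\max(\Psi,-l)$. Then
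\begin{equation}
-\log E\,e^{-\Psi_l}=\int\Psi_l\,d\rho+S(\rho|\nu)\ge E\big[\Psi_l(\phi+h)+\tfrac12\|h\|_\cK^2\big]\ge-E\,\Xi .
\end{equation}
Letting $l\to\infty$ gives (\ref{tal}) by monotone convergence.

\end{document}
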